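\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\HP}{\mathbb{HP}^2}
\newcommand{\OP}{\mathbb{OP}^2}
\newcommand{\KP}{\mathbb{KP}^2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Incidence rigidity of smooth projective planes}
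\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a smooth projective plane which satisfies any one incidence
theorem of real projective geometry, with independent hypotheses, is the real,
complex, quaternionic or octonionic plane. We also prove that $\CP$ is the only
smooth projective plane with a collineation which is not smooth, and the only
regular 4-dimensional plane in which Poncelet's porism holds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In a smooth projective plane, the points and the lines form manifolds, and
joining and intersecting are smooth operations. In an incidence theorem, such as
that of Pappus, some incidences in a finite figure force one more. McKay
\cite{McKay} and Kramer \& Stolz \cite{KS} showed that the underlying manifold
cannot distinguish a smooth projective plane from a classical one, and McKay
carried a good deal of classical geometry over to smooth planes. We show that no
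incidence theorem carries over, and that incidence alone determines the smooth
plane. In detail, we
\begin{enumerate}
\item prove that a smooth projective plane satisfying a single incidence theorem,
  no matter which, is isomorphic to $\RP,\CP,\HP$ or $\OP$
  (theorem~\ref{thm:main}). This was known for particular theorems, like those
  of Pappus and Desargues, which yield the laws of a coordinate algebra.
\item prove that every collineation of a smooth projective plane other than
  $\CP$ is smooth, and that such a plane has only one compact topology
  (theorem~\ref{thm:auto}). Smoothness was known for continuous collineations.
\item characterize $\HP$ and $\OP$ by the tangent spaces of their lines
  (theorem~\ref{thm:high}). Both of the preceding results rest on this.
\item prove that Poncelet's porism for pseudoholomorphic quadrics holds only in
  $\CP$ (theorem~\ref{thm:poncelet}). McKay expected it to fail in generic
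  planes.
\end{enumerate}
Only the last item assumes that the plane is regular.

\section{Definition of incidence theorems}
We follow the notation of \cite{McKay}. A projective plane has points $P$, lines
$\Lambda$ and flags $F\subset P\times\Lambda$. The points on a line $\lambda$
form $\bar\lambda\subset P$, and the lines through $p$ form the pencil
$\bar p\subset\Lambda$. The plane is \emph{compact} if $P$ and $\Lambda$ are
compact Hausdorff spaces and joining and intersecting are continuous. It is
\emph{smooth} if moreover these spaces are manifolds and these operations are
smooth. Smooth planes will always have positive dimension. An
\emph{isomorphism}, or \emph{collineation}, is a pair of bijections preserving
incidence; it need not be continuous.

\begin{definition}
A \emph{figure} is a finite set $C$ of points and lines of $\RP$, together with
a set $I$ of flags made from elements of $C$, the \emph{hypotheses}. Each
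hypothesis is one equation on the positions of the elements of $C$. The
hypotheses are \emph{independent} if these equations have linearly independent
differentials at $C$. A \emph{copy} of the figure in a projective plane is an
injective map from $C$, taking points to points, lines to lines, hypotheses to
flags, and nonincident pairs to nonincident pairs.
\end{definition}

\begin{definition}\label{def:theorem}
An \emph{incidence theorem} is a figure with independent hypotheses, and one
more flag $e\notin I$ made from elements of $C$, the \emph{conclusion}, which
remains a flag in all copies in $\RP$ close enough to $C$. A projective plane
\emph{satisfies} the theorem if $e$ remains a flag in every copy in that plane.
\end{definition}

\begin{example}\label{ex:ruler}
Suppose that the figure is a ruler construction: its elements can be ordered so
that each is tied by hypotheses to at most two earlier ones. The Jacobian of the
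hypotheses is then block triangular with surjective diagonal blocks, so they are
independent. Thus whenever a ruler construction with distinct elements always
produces an additional incidence in $\RP$, we have an incidence theorem. The
theorems of Pappus and Desargues, their special cases, and the uniqueness of the
harmonic conjugate are of this kind.
\end{example}

The dual of an incidence theorem is an incidence theorem. A plane satisfies the
one just when its dual plane satisfies the other.

\section{State of the art}
A smooth projective plane has dimension $2n$ with $n=1,2,4$ or $8$, and its lines
are homeomorphic to $S^n$ \cite{CPP}. Let $\K=\R,\C,\Ha$ or $\Oc$ accordingly. We
call $\KP$ the \emph{model}, and call the plane \emph{classical} if it is
smoothly isomorphic to the model.

\begin{theorem}[B\"odi \& Immervoll \cite{BI}]
In a smooth projective plane, $F$ is a submanifold of dimension $3n$, and its
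projections to $P$ and $\Lambda$ are submersions. Distinct lines are transverse,
and so are distinct pencils.
\end{theorem}

There are many nonclassical planes, since any $C^2$ small perturbation of $F$
gives another smooth plane \cite{McKay}.

\begin{theorem}[Kramer \cite{Kr94}, McKay \cite{McKay}, Kramer \& Stolz \cite{KS}]
The point space of a smooth projective plane is diffeomorphic to that of its
model.
\end{theorem}

We will use only the fundamental group, and for $n=2$ the second Betti number.

\begin{theorem}[B\"odi \& Kramer \cite{BK}, B\"odi \cite{Bo98}]\label{thm:BK}
Continuous isomorphisms between smooth projective planes are smooth.
\end{theorem}

Continuity is automatic in dimension 2 \cite[\S32]{CPP}. It is not automatic in
$\CP$, because the field $\C$ has discontinuous automorphisms.

The strength of an arbitrary incidence theorem is a question which goes back to
Hilbert \cite{Hilbert} and Dehn \cite{Dehn}. In Desarguesian planes it becomes a
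question about identities in skew fields, which Amitsur \cite{Amitsur} answered.
Fomin \& Pylyavskyy \cite{FP} produce incidence theorems from tiled surfaces, and
Izosimov \cite{Iz} studies these over skew fields. Without Desargues's theorem,
the classical method treats one figure at a time and derives algebraic laws from
it. For example, Moufang \cite{Moufang} derived the alternative law from the
uniqueness of the harmonic conjugate, and compact connected planes over
alternative fields are classical \cite{CPP}. We will derive differential
equations instead. In dimension 2 they lead to the following theorem.

\begin{theorem}[Tresse, Cartan \cite{Cartan}]\label{thm:Cartan}
Suppose that an equation $y''=f(x,y,y')$ and its dual equation are both
polynomial of degree at most 3 in the first derivative. Then the equation is
locally equivalent to $y''=0$ by a change of the coordinates $x,y$.
\end{theorem}

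\section{Spreads}
\begin{definition}
A \emph{spread} in a real vector space of dimension $2n$ is a family of
$n$-dimensional subspaces, with each nonzero vector lying in exactly one member.
The \emph{standard} spread in $\K^2$ consists of $y=0$ and the subspaces $x=ky$,
$k\in\K$. A spread is \emph{classical} if it is linearly isomorphic to the
standard one. It is \emph{affine at} a member $V$ if the other members form an
affine subspace in the affine space of complements to $V$.
\end{definition}

The tangent spaces of the lines through a point $p$ of a smooth plane form a
spread $\Sigma_p$ in $T_pP$ \cite{Bo97,McKay}. Dually there is a spread
$\Sigma_\lambda$ in $T_\lambda\Lambda$.

Given three members of a spread, choose linear coordinates in which they are
$y=0$, $x=0$ and $x=y$. The members other than $y=0$ are the graphs $x=Ny$ of a
set $\cN$ of matrices, containing $0$ and $1$. For each $v\ne0$, the map
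$N\mapsto Nv$ is a bijection $\cN\to\R^n$. In particular, distinct elements of
$\cN$ have invertible difference.

\begin{lemma}\label{lem:spread}
For $n=2,4,8$, each of the following is equivalent to the spread being classical.
\begin{enumerate}
\item[(a)] $\cN$ is a vector space, and its traceless elements have scalar
  squares.
\item[(b)] The spread is affine at $y=0$ and at $x=0$.
\item[(c)] For some inner product, all differences of distinct elements of $\cN$
  are conformal.
\end{enumerate}
\end{lemma}
\begin{proof}
The automorphisms of the standard spread are transitive on triples of distinct
members, so a classical spread has all three properties.

Assume (a). A traceless $N\in\cN\setminus0$ has no real eigenvalue, so $N^2$ is a
negative scalar. Hence $\R^n$ is a module over the Clifford algebra of the
traceless part of $\cN$, a Euclidean space of dimension $n-1$. Such a module is
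unique, up to isomorphism and changing the signs of all generators. So $\cN$ is
conjugate to the space of left multiplications of $\K$.

Assume (b). Then $\cN$ and $\cN'=\{0\}\cup\{N^{-1}\mid N\in\cN\setminus0\}$ are
both vector spaces of dimension $n$. For $N\in\cN$ and small $s$, the matrix
$(1-sN)^{-1}=\sum s^kN^k$ lies in $\cN'$, so all powers of $N$ do. Thus
$\cN=\cN'$ contains the algebra $\R[N]$. This algebra has no zero divisors, so is
$\R$ or $\C$, and (a) follows.

Assume (c). Polarizing, $N^tN'+N'^tN$ is scalar for all $N,N'\in\cN$. So all
nonzero elements of the span of $\cN$ are conformal, and $N\mapsto Nv$ is
injective on the span. It is already onto on $\cN$, so $\cN$ equals its span.
Taking $N'=1$ shows that a traceless $N$ is skew. Then $N^2=-N^tN$ is scalar,
giving (a).
\end{proof}

\begin{remark}
Linearity in two charts is also what makes smooth projective translation planes
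classical, a theorem of Otte \cite{Otte}. The Clifford algebra argument is
Hurwitz's, and appears in \cite{McKay}.
\end{remark}

\begin{lemma}\label{lem:closed}
Let $n>1$, and suppose that $\Sigma_p$ is classical for a dense set of points $p$.
Then every $\Sigma_p$ is classical, and near each point there is a smooth
trivialization of $TP$ which makes all of them standard.
\end{lemma}
\begin{proof}
Work near a point $p_0$. Join $p$ to three fixed points, lying on distinct lines
through $p_0$. Trivialize $TP$ smoothly so that the tangent spaces of the three
joins are $y=0$, $x=0$ and $x=y$. Fix $v\neq0$, and let $N_p(U)\in\cN_p$ be the
matrix taking $v$ to $U$. It is continuous in $(p,U)$, because $F$ is compact and
only one line through $p$ is tangent to $(U,v)$. Condition (a) says that $N_p(U)$
is linear in $U$ and that its traceless part has scalar square. This is a closed
condition on $p$, so it holds everywhere.

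Joining $p$ to $n$ suitable fixed points gives a basis of $\cN_p$ smooth in $p$.
By Gram--Schmidt, the traceless part has a smooth basis of anticommuting complex
structures $J_1(p),\dots,J_{n-1}(p)$. Write $J_S$ for the ordered product over a
subset $S\subset\{1,\dots,n-1\}$. The matrix $\sum_SJ_S(p)J_S(p_0)^{-1}$ is
invertible near $p_0$, and conjugates each $J_i(p_0)$ to $J_i(p)$.
\end{proof}

\section{Coordinates near a flag}\label{sec:coords}
Fix a flag $(p,\lambda)$, and coordinates $x,y\in\R^n$ centered at $p$ in which
$\bar\lambda$ is $y=0$. Near $p$, each line close to $\lambda$ is the graph of a
function of $x$. Let $b$ be its value at $x=0$. Since $F\to P$ is a submersion,
so is $b$, and we complete it to coordinates $a,b\in\R^n$ on $\Lambda$ centered
at $\lambda$. Incidence now reads $y=\Phi(a,x,b)$, where $\Phi(a,0,b)=b$ and
$\Phi(0,x,0)=0$. Give $a,x$ weight 1 and $b,y$ weight 2, and write $O(k)$ for a
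function whose Taylor series has only terms of weight at least $k$. Then
\begin{equation}\label{eq:Phi}
\Phi(a,x,b)=b+t(a,x)+O(3)
\end{equation}
with $t$ bilinear. This $t$ is the \emph{tableau} of \cite{McKay}: the derivative
at $\lambda$ of the map taking a line through $p$ to its tangent space. Solving
for $b$ shows that duality exchanges the two arguments of $t$, up to sign.

\begin{definition}
The flag is \emph{unital} if $t(u,\cdot)$ and $t(\cdot,v)$ are invertible for
some $u$ and $v$. The plane is \emph{regular} if they are invertible for all
$u,v\ne0$, at every flag.
\end{definition}

\begin{lemma}\label{lem:unital}
The flags at which some $t(\cdot,v)$ is invertible form an open set, which is
dense in every pencil. The unital flags are open and dense in $F$.
\end{lemma}
\begin{proof}
Openness is clear. For $v\ne0$, the map $a\mapsto\Phi_x(a,0,0)v$ is injective, by
transversality of lines. By the constant rank theorem its derivative is
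invertible on a dense set. This derivative is $t(\cdot,v)$ at the corresponding
flag. The unital flags are the intersection of this open dense set with its dual.
\end{proof}

At a unital flag, use $t(a,v)$ and $t(u,x)$ as new coordinates in place of $a$
and $x$. Then $t$ becomes the product $ax$ of an algebra $A=\R^n$ with identity
element $1=t(u,v)$. We identify $\R$ with $\R1\subset A$. A priori, $A$ can be
nonassociative and can have zero divisors.

\section{Classical spreads in dimension 4}
For regular planes, the next theorem is due to McKay \cite{McKay03,McKay}. We
need it without regularity.

\begin{theorem}\label{thm:four}
A smooth 4-dimensional projective plane in which all $\Sigma_p$ and all
$\Sigma_\lambda$ are classical is classical.
\end{theorem}
\begin{proof}
A classical spread in $\R^4$ consists of the complex lines of a complex
structure, unique up to sign. By lemma~\ref{lem:closed} and simple connectivity,
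$P$ has a smooth almost complex structure $J$ for which the lines are
pseudoholomorphic. We show that its Nijenhuis tensor vanishes at any point $p$.

Pick $\lambda\in\bar p$ at which the map $\bar p\to\Sigma_p$ is an immersion.
Take the coordinates $x,y$ of section~\ref{sec:coords} complex valued, with
differentials complex linear at $p$. Choose $a$ so that on the pencil $\bar p$ it
is the complex slope at $p$. Then
\[
\Phi=b+ax+\varphi+O(4),\qquad
\varphi=aP_1(x)+\bar aP_2(x)+bL_1(x)+\bar bL_2(x),
\]
where the $P_i$ are quadratic and the $L_i$ linear in $x,\bar x$. Let $c_1$ be
the coefficient of $\bar x^2$ in $P_2$, and $c_2$ that of $\bar x$ in $L_2$.

The pencil of the point $(x,0)$ has tangent space $b=-(ma+m'\bar a)$ at
$\lambda$, where
\[
m=x+O(2),\qquad m'=P_2(x)-\bar xL_2(x)+O(3).
\]
For small $x\ne0$, this is the graph of the real linear map
\[
b\mapsto a=-\frac{\bar mb-m'\bar b}{|m|^2-|m'|^2}.
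\]
Since $\Sigma_\lambda$ is affine at $b=0$, all of these maps lie in one affine
2-plane. Multiply them by $|x|$ and let $x\to0$ along rays. The limits span the
complex linear maps, so the affine plane is parallel to these. Therefore
$m'/(|m|^2-|m'|^2)$ is constant, $P_2-\bar xL_2$ is a multiple of $|x|^2$, and
$c_1=c_2$.

The $(1,0)$-forms of $J$ are spanned by
\[
\theta=dy+\alpha\,d\bar x+\beta\,d\bar y,\qquad
\eta=dx+\gamma\,d\bar x+\delta\,d\bar y,
\]
with $\alpha,\beta,\gamma,\delta$ vanishing at $p$. The form $\theta\wedge\eta$
vanishes on each graph $y=\Phi$, which gives
\[
\varphi_{\bar x}+\alpha+\bar a\beta-a\gamma=O(3).
\]
Substitute $y=b+ax+O(3)$. The coefficients of $\bar b$ and of $\bar a\bar x$ give
\[
c_2+\alpha_{\bar y}(p)=0,\qquad 2c_1+\alpha_{\bar y}(p)+\beta_{\bar x}(p)=0 .
\]
As $c_1=c_2$, we get $\alpha_{\bar y}(p)=\beta_{\bar x}(p)$, which says that
$(d\theta)^{0,2}=0$ at $p$. So the Nijenhuis tensor at $p$ takes values in
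$T_p\bar\lambda$. Lemma~\ref{lem:unital} provides two choices of $\lambda$, so
the tensor vanishes.

Now $P$ is a compact complex surface with $b_2=1$, containing a smooth rational
curve of self-intersection 1. So it is $\CP$ \cite[V.4.3]{BHPV}. Our lines are
holomorphic curves of degree 1, hence are the usual lines.
\end{proof}

\section{Classical spreads in dimensions 8 and 16}
Let $n=4$ or $8$ and $T=\K^2$. Let $H\subset\GL(T)$ be the group preserving the
standard spread, that is, the group of collineations of the model fixing the
origin and the line at infinity. Its Lie algebra $\mathfrak h$ is
$\mathfrak{gl}(2,\Ha)\oplus\mathfrak{sp}(1)$ or $\R\oplus\mathfrak{spin}(9,1)$,
the middle term of a $|1|$-grading of $\mathfrak{sl}(3,\Ha)$ or
$\mathfrak e_{6(-26)}$. The model carries an $H$-structure. Call an $H$-structure
\emph{flat} if it is locally isomorphic to that one.

\begin{theorem}[Ochiai \cite{Ochiai}, Salamon \cite{Salamon}; see
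  {\cite[\S4.1]{CS}}]\label{thm:parabolic}\hfill
\begin{enumerate}
\item The map $\partial:T^*\otimes\mathfrak h\to\Lambda^2T^*\otimes T$,
  $\partial S(u,v)=S(u)v-S(v)u$, has irreducible cokernel as an $H$-module.
\item If $n=8$, an $H$-structure with a torsion-free connection is flat.
\item If $n=4$, write $T\otimes\C=\Hom(\C^2,\C^4)=\C^4\otimes\C^{2*}$. The
  curvature of a torsion-free $H$-connection has the form
  \[
  R(u,v)z=W(u,v)z+u\rho(v)z+z\rho(v)u-v\rho(u)z-z\rho(u)v,
  \]
  where $\rho$ takes values in $\Hom(\C^4,\C^2)$ and
  \[
  W(e_1\otimes h_1,e_2\otimes h_2)(e_3\otimes h_3)
  =\det(h_1,h_2)\,\Psi(e_1,e_2,e_3)\otimes h_3,
  \]
  with $\Psi$ symmetric and traceless. If $\Psi=0$ everywhere, the structure is
  flat.
\item Isomorphisms between connected open subsets of the model $H$-structure
  extend to collineations.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:high}
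A smooth projective plane of dimension 8 or 16 in which all $\Sigma_p$ are
classical is classical.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:closed} gives $P$ an $H$-structure. Take any $H$-connection
$\nabla$, and a line with tangent space $V$ at some point. In a parallel frame
along a curve in the line, the tangent spaces of the line move inside the
standard spread. We can arrange that $V$ is $x=0$, where the tangent vectors to
the spread are the left multiplications of $\K$. So for vector fields $u,v$
tangent to the line,
\begin{equation}\label{eq:II}
\nabla_uv\bmod V=f(u)v
\end{equation}
at that point, for some real linear $f:\K\to\K$.

Consider the tensors in $\Lambda^2T^*\otimes T$ which, restricted to any member
$V$ of the spread and taken modulo $V$, have the form $f(u)v-f(v)u$. They form an
$H$-submodule, containing the image of $\partial$ and the torsion of $\nabla$. It
is a proper submodule, since $f$ has $n^2$ components while
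$\Lambda^2V^*\otimes(T/V)$ has dimension $n^2(n-1)/2$. By irreducibility, it
equals the image of $\partial$. So we can correct $\nabla$ to be torsion-free.

For any torsion-free $H$-connection, $f(u)v=f(v)u$ in \eqref{eq:II}. Setting
$v=1$ gives $f(u)=cu$ with $c=f(1)$. Right multiplications by $i$ and $j$
anticommute, so $(ci)j=(cj)i$ forces $c=0$. Thus the lines are totally geodesic.

If $n=8$, the structure is flat. If $n=4$, each member $V$ has complexification
$L\otimes\C^{2*}$ with $L\subset\C^4$ a 2-plane. These $L$ form a real form of
the Grassmannian, so are Zariski dense in it. As lines are totally geodesic,
$R(V,V)V\subset V$. The terms involving $\rho$ have this property automatically.
So $\Psi(L,L,L)\subset L$ for these $L$, and hence for all 2-planes. It follows
that $\Psi(w,w,w)=q(w)w$ for a quadratic form $q$. This vector field has
divergence $6q$, and $\Psi$ is traceless, so $\Psi=0$. Again the structure is
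flat.

Since $P$ is compact and simply connected, the developing map identifies it with
$\KP$. The Levi-Civita connection of $\KP$ is a torsion-free $H$-connection. So
our lines and the usual lines are closed, connected and totally geodesic, with
the same tangent spaces. They coincide.
\end{proof}

\section{Placing the figure}
We will shrink the figure of an incidence theorem, so that all of its lines but
one flatten onto a single line. In this section we choose the exceptional line.

\begin{lemma}\label{lem:place}
Take an incidence theorem $(C,I,e)$. There are a line $\ell_0\in C$, not the line
of $e$, and affine coordinates on $\RP$, with the following properties. The line
$\ell_0$ is $x=0$, all points of $C$ are finite, and all other lines of $C$ have
equations $y=ax+b$. Let $q_j=(0,y_j)$, $j=1,\dots,k$, be the points with
$(q_j,\ell_0)\in I$, and let $I'$ be the set of remaining hypotheses. For
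$f\in I'\cup\{e\}$, let $E_f=y-ax-b$, evaluated on the point and the line of $f$.
Let $Z$ be the space of first order variations of $C\setminus\{\ell_0\}$ with
$dE_f=0$ for all $f\in I'$, and write $dx_j,dy_j$ for the variation of $q_j$.
Then
\begin{enumerate}
\item $dx_1,\dots,dx_k$ are linearly independent on $Z$,
\item some $\zeta\in Z$ has $dx_j(\zeta)=0$ and $dy_j(\zeta)=y_j^2$ for all $j$,
\item $dE_e=\sum w_j\,dx_j$ on $Z$, where $\kappa=\sum w_jy_j^2\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypotheses cut out a manifold on which the conclusion holds. So the
differential of the conclusion is a linear combination of those of the
hypotheses. Some hypothesis involving the point of $e$ must occur with nonzero
coefficient. Let $\ell_0$ be its line. As vertical point at infinity take a point
of $\ell_0$ which is not in $C$ and is on no other line of $C$. As line at
infinity take a line through it which misses the points of $C$.

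Write the lines near $\ell_0$ as $x=\alpha+\beta y$. The linear relation reads
\[
dE_e=\sum_{f\in I'}c_f\,dE_f+\sum_jw_j\,(dx_j-d\alpha-y_j\,d\beta),
\]
with some $w_j\ne0$. Since $d\alpha$ and $d\beta$ occur nowhere else,
$\sum w_j=\sum w_jy_j=0$. In particular at least two $w_j$ are nonzero, and
$dE_e=\sum w_j\,dx_j$ on $Z$.

By independence, the forms $dx_j-d\alpha-y_j\,d\beta$ take arbitrary values on
$Z\oplus\R^2$. Projective vector fields give elements of $Z$. The fields
$(\alpha+\beta y)\partial_x$ then prove (1), and the field
$xy\,\partial_x+y^2\partial_y$ proves (2).

Finally, change coordinates to $(x,y)/(1-sy)$ with $s$ small, which preserves
everything proved so far. This replaces $y_j$ by $y_j/(1-sy_j)$, and $w_j$ by
$w_j(1-sy_j)$ times a common nonzero factor. So $\kappa$ becomes a nonzero
multiple of
\[
\sum_j\frac{w_jy_j^2}{1-sy_j}.
\]
The $y_j$ are distinct and some $w_jy_j\ne0$, so this rational function of $s$
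has a pole. Choose a small $s$ at which it does not vanish.
\end{proof}

\section{Shrinking the figure}
Fix a unital flag $(p,\lambda)$, with coordinates in its algebra $A$. Each line
$\mu\ne\lambda$ through $p$ is transverse to $\lambda$, so near $p$ it is a graph
\[
x=g(y)=Ny+Q(y)+\dots
\]
with $N$ linear and $Q$ quadratic.

\begin{proposition}\label{prop:key}
If the plane satisfies an incidence theorem, then $\Sigma_p$ is affine at
$T_p\bar\lambda$. If $n=1$, then moreover $Q(1)$ is a polynomial in $N$ of degree
at most 3, with coefficients independent of $\mu$.
\end{proposition}
\begin{proof}
\emph{Step 1: a family of figures which does not depend on $\mu$.}
For $\ep>0$, give the point $(\ep x,\ep^2y)$ the \emph{rescaled coordinates}
$(x,y)$, and the line $(\ep a,\ep^2b)$ the rescaled coordinates $(a,b)$. On any
bounded set, for small $\ep$, incidence is the vanishing of
\[
E=y-\ep^{-2}\Phi(\ep a,\ep x,\ep^2b).
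\]
By \eqref{eq:Phi}, $E$ extends smoothly across $\ep=0$, where it equals
$y-ax-b$.

Place the figure as in lemma~\ref{lem:place}. Let $c$ denote a list of rescaled
coordinates in $A^2$, one for each element of $C\setminus\{\ell_0\}$. Since
$\R\subset A$, the figure itself gives such a list $c_0$. Each flag
$f\in I'\cup\{e\}$ gives a smooth $A$-valued function $E_f(\ep,c)$, vanishing at
$(0,c_0)$. All coordinates of $c_0$ are real, and real elements multiply as
scalars in $A$. Hence the derivative of $E_f$ in $c$ at $(0,c_0)$ is the real
form $dE_f$ tensored with $A$.

So the equations $E_f=0$, $f\in I'$, cut out a manifold near $(0,c_0)$. On it,
$\ep$ is a submersion, with kernel $Z\otimes A$ at $(0,c_0)$. By
lemma~\ref{lem:place}, $(\ep,x_1,\dots,x_k)$ is also a submersion, with
$\zeta\otimes A$ in its kernel. We can therefore choose a smooth family of lists
$c(\ep,\xi,z)$, defined for $(\ep,\xi,z)$ near $0\in\R\times A^k\times A$, so that
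\begin{itemize}
\item $E_f(\ep,c)=0$ for $f\in I'$,
\item the point $q_j$ has $x$-coordinate $\xi_j$,
\item $c(0)=c_0$ and $\partial_zc(0)\,\delta=\zeta\otimes\delta$ for
  $\delta\in A$.
\end{itemize}
Let $Y_j(\ep,\xi,z)$ be the $y$-coordinate of $q_j$, and let
$D(\ep,\xi,z)=E_e(\ep,c(\ep,\xi,z))$. At the origin,
\begin{equation}\label{eq:jets}
Y_j=y_j,\qquad \partial_zY_j=y_j^2,\qquad \partial_{\xi_j}D=w_j,
\end{equation}
the last two being real multiples of the identity map of $A$.

\emph{Step 2: put the points $q_j$ on $\mu$.}
In rescaled coordinates $\mu$ is the graph of
\[
g_\ep(y)=\ep^{-1}g(\ep^2y)=\ep Ny+\ep^3Q(y)+O(\ep^5),
\]
which is smooth in $(\ep,y)$ and vanishes at $\ep=0$. By the implicit function
theorem, the equations
\begin{equation}\label{eq:onmu}
\xi_j=g_\ep\big(Y_j(\ep,\xi,z)\big),\qquad j=1,\dots,k,
\end{equation}
have a smooth solution $\xi(\ep,z)$ near the origin, with
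\[
\xi(0,z)=0,\qquad\partial_\ep\xi_j(0,z)=NY_j(0,0,z).
\]
For small $\ep>0$ and small $z$, the list $c(\ep,\xi(\ep,z),z)$, with $\mu$ in
the role of $\ell_0$, is a copy of the figure. Indeed, all hypotheses hold.
Distinctness and nonincidence among the listed elements persist from $c_0$. The
listed lines tend to $\lambda$, so differ from $\mu$. The points of $C$ off
$\ell_0$ have $x\ne0$, so stay off $\mu$. The incidence theorem now gives
\begin{equation}\label{eq:D}
D(\ep,\xi(\ep,z),z)=0 .
\end{equation}

\emph{Step 3: differentiate.}
The derivative of \eqref{eq:D} in $\ep$ at $\ep=0$ is
\[
\partial_\ep D(0,0,z)+\sum_j\partial_{\xi_j}D(0,0,z)\,NY_j(0,0,z)=0.
\]
Differentiate at $z=0$ in a direction $\delta\in A$, and use \eqref{eq:jets}:
\[
\kappa\,N\delta=-\partial_z\partial_\ep D(0)\,\delta
-\sum_jy_j\,\partial_z\partial_{\xi_j}D(0)\,(\delta,N1).
\]
Here $\kappa\ne0$, and $D$ does not depend on $\mu$. So the whole matrix $N$ is a
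fixed affine function of the vector $N1\in A$. As $\mu$ varies, $N1$ takes every
value exactly once. Hence the matrices $N$ form an affine subspace.

\emph{Step 4: the case $n=1$.}
Set $z=0$. Solve $\xi_j=sY_j+rY_j^2$ for $\xi$ as a smooth function of small
$(\ep,s,r)$, and let $\tilde D(\ep,s,r)$ be the resulting value of $D$. This
function does not depend on $\mu$, and $\partial_r\tilde D(0)=\kappa$. Comparing
with \eqref{eq:onmu} and \eqref{eq:D},
\[
\tilde D\big(\ep,\ep N,\ep^3Q(1)\big)=O(\ep^5).
\]
The coefficient of $\ep^3$ gives $\kappa\,Q(1)+h(1,N)=0$, where $h$ is the cubic
Taylor term of $\tilde D(\ep,s,0)$.
\end{proof}

\begin{theorem}\label{thm:main}
A smooth projective plane which satisfies an incidence theorem is smoothly
isomorphic to $\RP,\CP,\HP$ or $\OP$.
\end{theorem}
\begin{proof}
Let $n>1$. By lemma~\ref{lem:unital}, a dense set of points $p$ lie in at least
two unital flags. At these, $\Sigma_p$ is classical by
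proposition~\ref{prop:key} and lemma~\ref{lem:spread}(b). By
lemma~\ref{lem:closed} all $\Sigma_p$ are classical, and by duality so are all
$\Sigma_\lambda$. Apply theorem~\ref{thm:four} or theorem~\ref{thm:high}.

Let $n=1$. By lemma~\ref{lem:unital}, every point $p$ lies in a unital flag
$(p,\lambda)$. Proposition~\ref{prop:key} says that there is a quadratic map
$\Gamma:T_pP\to T_pP$ with
$(\ddot\gamma+\Gamma(\dot\gamma))\wedge\dot\gamma=0$ at $p$, for every
parameterized line $\gamma$ through $p$ other than $\lambda$. By continuity this
holds for $\lambda$ too. The existence of such a $\Gamma$ does not depend on the
coordinates. So in any coordinates, the lines solve an equation $y''=f(x,y,y')$
with $f$ polynomial of degree at most 3 in $y'$. Its coefficients are smooth,
since we can find them by interpolation from the lines joining $(x,y)$ to four
fixed points. Thus the lines are the geodesics of a projective structure on $P$.

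The same holds in the dual plane, and near a unital flag the two equations are
dual to one another. By theorem~\ref{thm:Cartan}, near each point there are
coordinates in which $f=0$ for an open set of slopes, hence for all slopes. So the
projective structure is flat. The developing map identifies the double cover of
$P$ with the sphere of rays in $\R^3$. The deck transformation is a linear
involution fixing no ray, so is $-1$. The plane is $\RP$.
\end{proof}

\begin{corollary}
In a smooth projective plane of dimension 2 or 4, every incidence theorem implies
Pappus's theorem. In dimension 8, every one implies Desargues's theorem.
\end{corollary}

\begin{remark}
The figure must be drawn in $\RP$ with distinct elements. We prove nothing about
ruler constructions which always break down in $\RP$ by asking for the join of
two coincident points.
\end{remark}

\section{Discontinuous collineations}
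In this section $P$ is a smooth projective plane, $P'$ is a compact projective
plane, and $\sigma:P'\to P$ is an isomorphism. Compact planes are metrizable
\cite[\S41]{CPP}. We will count fixed points of projectivities, since $\sigma$
preserves these counts.

\begin{definition}
A \emph{chain} of length $r$ consists of lines
$\lambda_1,\dots,\lambda_r=\lambda_0$ and points $c_1,\dots,c_r$, with $c_i$ on
neither $\lambda_{i-1}$ nor $\lambda_i$. Its \emph{projectivity} is the
composition of the projections $\bar\lambda_{i-1}\to\bar\lambda_i$ from the
centers $c_i$. The chain is \emph{ordinary} if its projectivity has exactly two
fixed points.
\end{definition}

The chains form an open subset of $(P\times\Lambda)^r$. If two lines meet at $p$,
the projection between them from a center $c$ fixes $p$. Its derivative there is
the linear projection along the tangent space of the line $pc$.

\begin{lemma}\label{lem:ordinary}
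For each $r\ge2$, the ordinary chains of length $r$ in $P$ have nonempty
interior.
\end{lemma}
\begin{proof}
Take lines $\lambda\ne\mu$ meeting at $p$, and centers $c\ne c'$ off both, with
$p$ not on $cc'$. Project $\lambda$ to $\mu$ from $c$ and back from $c'$. The
fixed points are $p$ and the intersection of $\lambda$ with $cc'$. Suppose that
the derivative at $p$ fixes a vector $v$, with image $w\in T_p\bar\mu$. Then
$v-w$ is tangent to both $pc$ and $pc'$, so $v=w=0$. Thus $p$ is a nondegenerate
fixed point. Transported to the pencil $\bar c'$, our map is the projectivity of
a chain of length 2 in the dual plane, and the line $cc'$ plays the role of $p$.
So the second fixed point is nondegenerate as well. Lengthen the chain by
repeating $\lambda$. All nearby chains are then ordinary.
\end{proof}

\begin{lemma}\label{lem:dense}
If $\sigma$ is discontinuous, the ordinary chains in $P$ are dense among chains
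of each length $r\ge2$.
\end{lemma}
\begin{proof}
Affine charts are products of lines, and any two lines are related by a
projection. So $\sigma$ is discontinuous on every line. Take a sequence
$z_i\to z$ in a line, with $\sigma z_i\to c\ne\sigma z$. Introduce coordinates on
that line with $z=0$ and with $\sigma^{-1}c$ finite. Then $\sigma$ becomes an
isomorphism $R'\to R$ of locally compact ternary fields. In each, write
$\tau(a,x,b)$ for the height over $x$ of the line with slope $a$ and intercept
$b$, and $x+b=\tau(1,x,b)$. We have
\[
\tau(a,z_i,b)\to b,\qquad\sigma\tau(a,z_i,b)\to\tau(\sigma a,c,\sigma b).
\]
As $c\ne0$, the last expression takes every value when $a$ varies. So the graph
of $\sigma$ is dense in $R'\times R$.

We claim that $U\cap\sigma^{-1}W$ is nonmeager, for all nonempty open
$U\subset R'$ and $W\subset R$. Suppose that it is meager for one pair. Given
$(z,w)\in R'\times R$, density provides $b$ with $z+b\in U$ and $w+\sigma b\in W$.
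Adding $b$ or $\sigma b$ is a homeomorphism. So $(z,w)$ has a neighborhood
$U_0\times W_0$ with $U_0\cap\sigma^{-1}W_0$ meager. Countably many of these
neighborhoods cover $R'\times R$. So $R'$ is meager, contradicting Baire's
theorem.

Finite products of nonmeager sets are nonmeager, by the Kuratowski--Ulam theorem
\cite[\S8.K]{Kechris}. So the claim also holds for $\sigma:R'^{4r}\to R^{4r}$.
A nonmeager Borel subset of $R'^{4r}$ is comeager in some open set, and therefore
has dense image.

Now view $R'^{4r}$ as an affine chart on $(P'\times\Lambda')^r$. The chains whose
projectivities have at least $k$ fixed points form a countable union of compact
sets. So the ordinary chains and the other chains form two Borel sets. One of
them is nonmeager, and has dense image. By lemma~\ref{lem:ordinary}, it cannot be
the second.
\end{proof}

\begin{lemma}\label{lem:positive}
If $\sigma$ is discontinuous, then $n>1$, and $\det(1-h'(p))\ge0$ at every fixed
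point $p$ of every projectivity $h$ of $P$.
\end{lemma}
\begin{proof}
Projectivities are triply transitive on each line. If $n=1$, take one which
cyclically permutes three points. It cyclically permutes the three arcs between
them, so has no fixed point. The same is true for nearby chains, contradicting
lemma~\ref{lem:dense}.

So $n$ is even. The chains of given length form the complement of submanifolds
of codimension $n\geq 2$, a connected set. Hence all projectivities have degree 1
and Lefschetz number 2. Suppose that $h$, acting on $\bar\lambda$, has a fixed
point with $\det(1-h'(p))<0$. Take lines $\mu_1,\mu_2$ meeting $\lambda$ at
distinct points, and a point $c$ off all three. Let $k_i$ project $\lambda$ to
$\mu_i$ from $c$, and back from a variable center $c_i$ near $c$. At
$c_1=c_2=c$ we have $k_2k_1h=h$. There $c_i\mapsto k_i(z)$ is a submersion unless
$z$ lies on $\mu_i$, so $(c_1,c_2)\mapsto k_2k_1h(z)$ is a submersion for every
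$z$. By Sard's theorem, we can choose $c_1,c_2$ near $c$ so that all fixed points
of $k_2k_1h$ are nondegenerate. One has index $-1$ and the indices sum to 2, so
there are at least four. They persist for nearby chains, again contradicting
lemma~\ref{lem:dense}.
\end{proof}

We need the following part of the classification of transitive linear groups.

\begin{theorem}[Tits; see Kramer {\cite[\S6]{Kr03}}]\label{thm:Tits}
Let $n=2,4$ or $8$, and let $G\subset\GL(n,\R)$ be closed, connected and
transitive on nonzero vectors. Up to conjugacy, one of the following holds:
\begin{enumerate}
\item $G$ consists of conformal maps,
\item $G$ contains the symplectic group of $\R^n$,
\item $n=4$ and $[G,G]=\SL(2,\C)$,
\item $n=8$ and $[G,G]$ is $\SL(4,\C)$, $\Symp(4,\C)$, $\SL(2,\Ha)$ or
  $\SL(2,\Ha)\cdot\Symp(1)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:conformal}
If $\sigma$ is discontinuous, then every spread $\Sigma_p$ of $P$ is classical.
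\end{lemma}
\begin{proof}
Describe $\Sigma_p$ by a set $\cN$ of matrices, and let $\lambda$ be the line
tangent to $x=0$. Take the group of derivatives at $p$ of the projectivities of
$\lambda$ which fix $p$, and let $G$ be the identity component of its closure.
For distinct $N,N'\in\cN$, each arrow in
\[
(0,y)\mapsto(Ny,y)\mapsto(u,0)\mapsto(u,u)\mapsto(0,u),\qquad u=(N-N')y,
\]
projects one member of the spread to another along a third. So $N-N'$ is the
derivative of a projectivity. As $\cN$ is homeomorphic to $\R^n$ and $n>1$, the
pairs $N\ne N'$ form a connected set containing $(1,0)$. Hence all $N-N'$ lie in
$G$, and $G$ is transitive on nonzero vectors. We exclude the last three cases of
theorem~\ref{thm:Tits}.

In case (2), $G$ contains $B=\operatorname{diag}(2,\frac12,-1,\dots,-1)$. Then
$\det(1-B)<0$, contradicting lemma~\ref{lem:positive}.

In case (3), $[G,G]$ determines a complex structure on $T_p\bar\lambda$ up to
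sign, invariant under all projectivities fixing $p$. Transport it along
$\bar\lambda$ by projectivities, which can locally be chosen to depend smoothly
on the image of $p$. The homotopy 4-sphere $\bar\lambda$ is simply connected, so
it acquires an almost complex structure. This contradicts the formula
$c_1^2=2\chi+3\operatorname{sign}$.

In case (4), note that $N\mapsto Nv$ is a homeomorphism
$\cN\setminus0\to\R^8\setminus0$. So evaluation maps $\pi_7(G)=\pi_7([G,G])$ onto
$\pi_7(S^7)$. But a maximal compact subgroup of $[G,G]$ either lies in $\Un(4)$
or is $\Symp(2)\cdot\Symp(1)$, with $\Symp(2)\subset\Un(4)$. The group
$\pi_7(\Symp(1))$ is finite, and the image of $\pi_7(\Un(4))$ in $\pi_7(S^7)$ has
index $3!$ \cite{Bott}. This is a contradiction.

So $G$ is conformal, and lemma~\ref{lem:spread}(c) applies.
\end{proof}

\begin{theorem}\label{thm:auto}
Let $P$ be a smooth projective plane which is not smoothly isomorphic to $\CP$.
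Every isomorphism from a compact projective plane $P'$ onto $P$ is a
homeomorphism. If $P'$ is smooth, it is a diffeomorphism.
\end{theorem}
\begin{proof}
Suppose that $\sigma$ is discontinuous. It is then discontinuous on the dual
planes too. By lemma~\ref{lem:conformal} and theorems~\ref{thm:four}
and~\ref{thm:high}, $P$ is classical with $n>1$, hence is $\HP$ or $\OP$. So
$\sigma:R'\to\K$ is a discontinuous isomorphism of locally compact rings, with
$\K=\Ha$ or $\Oc$. The center $\sigma^{-1}\R$ of $R'$ is a closed subfield. It is
uncountable and second countable, so is not discrete. The only nondiscrete
locally compact field in which $-1$ is not a sum of squares is $\R$, which has no
nontrivial automorphism. So $\sigma$ is a homeomorphism on the centers. Then
$\sigma$ is a linear map between finite dimensional Hausdorff real vector spaces,
and is continuous after all.

By compactness $\sigma$ is a homeomorphism. If $P'$ is smooth, apply
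theorem~\ref{thm:BK} to $\sigma$ and to its inverse.
\end{proof}

\begin{corollary}
Smooth projective planes which are isomorphic as incidence geometries are
smoothly isomorphic. The only one with a collineation which is not smooth is
$\CP$.
\end{corollary}

\begin{remark}
We do not settle the corresponding questions for compact connected planes which
are not smooth, neither for theorem~\ref{thm:main} nor for
theorem~\ref{thm:auto}. Already lemma~\ref{lem:ordinary} uses derivatives in an
essential way.
\end{remark}

\section{Poncelet's porism}
Consider a regular 4-dimensional plane, for example the plane of
pseudoholomorphic lines of a tame almost complex structure on $\CP$. A
\emph{smooth quadric} is a closed embedded surface of degree 2 which is
everywhere tangent to lines. We use the following results of McKay
\cite{McKay03,McKay}; see also Gromov \cite{Gromov} and Sikorav \cite{Sikorav}.
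\begin{itemize}
\item Five points, no three collinear, lie on a unique smooth quadric, which
  depends smoothly on them.
\item Passing to tangent lines is a bijection between the smooth quadrics of the
  plane and those of its dual.
\item Plane curves intersect positively, tangencies count at least twice, and
  closed curves of degree 1 are lines.
\item Smooth quadrics lift to pseudoholomorphic spheres in $F$.
\end{itemize}
These lifts have bounded area, since a quadric and its dual both have degree 2.
So Gromov's compactness theorem applies to them.

\begin{definition}
A \emph{Poncelet quadrilateral} of smooth quadrics $Q_V,Q_E$ has four distinct
vertices on $Q_V$, and edges tangent to $Q_E$. The plane \emph{satisfies the
porism for quadrilaterals} if, whenever $Q_V$ and $Q_E$ are nowhere tangent and
have a Poncelet quadrilateral, the vertices of their Poncelet quadrilaterals are
dense in $Q_V$.
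\end{definition}

\begin{theorem}\label{thm:poncelet}
A regular 4-dimensional projective plane satisfies the porism for quadrilaterals
just when it is classical.
\end{theorem}
\begin{proof}
In $\CP$ this is Poncelet's theorem. Conversely, assume the porism. We will
degenerate it to an incidence theorem.

In $\RP$, take a square $p_1p_2p_3p_4$ centered at the origin, and the square
with vertices $q_i=2p_i$. Add the edges $s_i=p_ip_{i+1}$ and $m_i=q_iq_{i+1}$,
the diagonals $d_1=p_1p_3$ and $d_2=p_2p_4$, the common point $u$ of
$s_1,s_3,m_1,m_3$, and the common point $v$ of $s_2,s_4,m_2,m_4$. Take
$(q_4,m_3)$ as conclusion and all other flags as hypotheses. The order
\[
p_i;\ s_i,d_i;\ u,v;\ q_1,m_1,m_4,q_2,q_4,m_2,q_3,m_3
\]
is a ruler construction, as in example~\ref{ex:ruler}. Every nearby copy in $\RP$
is projectively equivalent to a pair of homothetic squares. So this is an
incidence theorem. Take any copy in our plane, with the same names. By
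theorem~\ref{thm:main}, it suffices to show that $q_4$ lies on $m_3$.

Let $Q_E$ be the smooth quadric tangent to $s_1,\dots,s_4$ and to a generic line
near $m_1$. No $p_i$ lies on $Q_E$, since two distinct tangents pass through it.
Let $Q_V$ be the smooth quadric through $p_1,\dots,p_4$ and a point $r$ near
$q_1$. Any point of $Q_V$ other than the $p_i$ can serve as the fifth point, so
varying $r$ moves $Q_V$ there in all normal directions. By Sard's theorem, $Q_V$
is nowhere tangent to $Q_E$ for generic $r$. The pair has the Poncelet
quadrilateral $p_1p_2p_3p_4$. So it has another, with a vertex as close to $r$ as
we like.

Let $r\to q_1$ and let the fifth tangent tend to $m_1$. Along a subsequence,
$Q_V$ converges to a curve of degree 2, possibly reducible. The limit contains
the three points $p_1,p_3,q_1$ of $d_1$, so contains $d_1$. The rest is a line
through $p_2$ and $p_4$. Thus $Q_V\to\bar d_1\cup\bar d_2$. Dually, the quadric of
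tangent lines of $Q_E$ converges to $\bar u\cup\bar v$.

Each of $m_1,m_2,m_4$ crosses $\bar d_1\cup\bar d_2$ transversely at two distinct
points. So the two intersections of a nearby line with $Q_V$ converge to those
points. Dually, each of $q_1,q_2,q_3$ is joined to $u$ and $v$ by two distinct
lines, and the two tangents to $Q_E$ from a nearby point converge to those lines.
Now follow our quadrilaterals from the vertex which converges to $q_1$. In one
direction, the successive edges and vertices converge to
$m_1,q_2,m_2,q_3,m_3$. In the other, they converge to $m_4,q_4$. The
quadrilaterals close up, so $q_4$ lies on $m_3$.
\end{proof}

\end{document}
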